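\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\sse}{\subseteq}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tb}{\operatorname{tb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lagrangian Skeleta and the Phases of Vanishing Cycles}
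\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Casals' theorem that the Milnor fiber and the thimbles of any real Morsification of a plane curve singularity form a closed arboreal Lagrangian skeleton for the Weinstein pair $(\C^2,\La_f)$. We trivialize the cotangent bundle of the Milnor fiber by the Gelfand--Leray form, and show that a straight-line homotopy takes the attaching link of the Lefschetz handles to the conormal lift of the vanishing cycles. The theorem then follows from the uniqueness of the Weinstein filling of the 3-sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note compares two ways of building a 4-manifold from a surface $M$ and a collection of curves on it. The first, from Picard--Lefschetz theory \cite{AGV,Kas}, attaches 2-handles to $M\times\D^2$ along copies of the curves in different fibers. The second, studied by V.~Shende, D.~Treumann and H.~Williams \cite{STW}, attaches Weinstein handles to $T^*M$ along the conormal lifts of the curves, and comes with an arboreal skeleton \cite{Nadler,Starkston}. We show that the two agree for the vanishing cycles of a real Morsification, in the sense of N.~A'Campo \cite{AC75} and S.~Gusein-Zade \cite{GZ}.

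\subsection{Main Results}

Let $T_f\sse\bS^3$ be the oriented link of an isolated plane curve singularity $f$, and let $\La_f\sse(\bS^3,\xi_\st)$ be its Legendrian representative of maximal Thurston--Bennequin invariant. The comparison gives a new proof of the following result of R.~Casals.

\begin{thm}[{\cite[Theorem 1.1]{Casals}}]\label{thm:main}
Let $f$ be an isolated plane curve singularity with Milnor number $\mu$, and let $\tilde f\in\R[x,y]$ be any real Morsification of $f$. Then the Weinstein pair $(\C^2,\La_f)$ admits a closed arboreal Lagrangian skeleton
$$\bL(\tilde f)=M\cup D_1\cup\dots\cup D_\mu .$$
Here $M$ is an embedded exact Lagrangian filling of $\La_f$, the $D_j$ are Lagrangian disks attached to $M$ along the vanishing cycles of $\tilde f$, and up to smooth isotopy $M$ is the Milnor fiber and the $D_j$ are the thimbles of $\tilde f$.
\end{thm}

If Weinstein handles are attached along $\La_f$, their cores cap off the boundary of $M$. This recovers the absolute statement:

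\begin{cor}[{\cite[Corollary 1.2]{Casals}}]
The Weinstein manifold obtained by attaching 2-handles to $\D^4$ along $\La_f$ admits the closed arboreal skeleton $\overline M\cup D_1\cup\dots\cup D_\mu$, where $\overline M$ is the Milnor fiber capped off by disks.\hfill$\Box$
\end{cor}

\begin{example}
The Morsification $\tilde f=xy(x+y-t)$ of the $D_4$-singularity has three saddles and one minimum. The surface $M$ is a torus with three holes. Three disks are attached along parallel curves, and the fourth along a curve crossing each of them once.\hfill$\Box$
\end{example}

The proof in \cite{Casals} starts from $\C^2$ and looks for the skeleton. It lifts the divide of $\tilde f$ to a Legendrian link, compares a push-off of this link with $T_f$ by means of A'Campo's model of the Milnor fibration, perturbs the front, recognizes the fiber and the cycles by the algorithm of \cite{AC99}, and trims the result. Skeleta of the same shape were later obtained for closures of positive braids, from conjugate fillings \cite{CG} and from decomposable fillings \cite[Section 5]{BRW}. To deduce Theorem \ref{thm:main} from those, one must still pass from $\tilde f$ to a braid and match the disks with the thimbles.

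We start from the skeleton and recognize $\C^2$. The skeleton is then arboreal by construction, and the recognition is a question of \emph{smooth} topology, because a Weinstein domain diffeomorphic to the 4-ball is standard. That question is settled by one sign computation, Lemma \ref{lem:phase}. We need no divides, fronts or braids, no combinatorial model of the Milnor fiber, and no modification of a skeleton. In exchange we quote the theorem of M.~Gromov and Y.~Eliashberg on fillings of $\bS^3$, so our identification with $\C^2$ is not explicit.

Several ingredients are borrowed. The cycles are those of \cite{AC75,GZ}, and the Weinstein domain is that of \cite{STW}. The phase of a vanishing cycle is a grading in the sense of P.~Seidel \cite{Seidel}, and the framing of the Milnor fiber which defines it is studied in \cite{PCS}. The formula for $\tb$ is due to B.~Chantraine \cite{Chantraine}, who also made the Milnor fiber Lagrangian by changing the symplectic form; see also \cite[Section 5]{CasalsWeaves}. What we add is Lemma \ref{lem:phase} and its use to match the two handle decompositions.

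Section \ref{sec:proof} contains the proof. Section \ref{sec:link} only checks that the symbol $\La_f$ in the statement is well defined and agrees with \cite[Definition 2.4]{Casals}. It is included so that no result of \cite{Casals} is assumed.

\section{The Skeleton of a Real Morsification}\label{sec:proof}

\subsection{Skeleta and Morsifications}

Let $W$ be a Weinstein domain and $\La\sse\dd W$ a Legendrian link. The \emph{skeleton} of the pair formed by $W$ and a ribbon of $\La$ is the set of points whose forward Liouville trajectory either never reaches $\dd W$ or reaches it in $\La$ \cite[Section 2]{EliashbergRev}. It is \emph{closed} if its boundary is $\La$. The pair $(\C^2,\La)$ \emph{admits} a skeleton if that skeleton arises from a Weinstein structure on $\D^4$ homotopic to the standard one, the link being carried along by Gray's theorem. As in \cite{Casals,Starkston}, we allow Morse--Bott structures whose critical manifolds have boundary; these can be perturbed to Morse ones.

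Write $g=\tilde f$. Let $B\sse\C^2$ be a Milnor ball for $f$, let $\Delta\sse\C$ be a small disk centered at $0$, and set $N=B\cap g^{-1}(\Delta)$. That $g$ is a \emph{real Morsification} means that it is a small real deformation of $f$, that its critical points $z_1,\dots,z_\mu\in N$ are real and non-degenerate, and that the saddles of $g|_{\R^2}$ lie on the zero level. The fibers of $g:N\to\Delta$ are transverse to $\dd B$. The critical value $c_j=g(z_j)$ is positive at a maximum and negative at a minimum.\footnote{This is automatic unless $\mu=1$, in which case we add a constant to $g$. Indeed, the descending disk of a maximum with $c_j\le0$ meets no saddle, so it continues to a level in $\dd\Delta$. Its boundary is then close to an oval of $f$, which surrounds the origin and hence every $z_k$. So $\mu=1$. Minima are symmetric.}

For small $\e>0$, the Milnor fiber is $M=N\cap g^{-1}(i\e)$. The vanishing cycles $\gamma_j\sse M$ and the thimbles are taken over the straight segments from $i\e$ to the points $c_j$. These segments have directions
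$$w_j=\frac{c_j-i\e}{|c_j-i\e|}\in\bS^1 .$$
We use two classical theorems.

\begin{thm}[{\cite{Milnor,Kas}, see \cite[Section 8.2]{GS}}]\label{thm:kas}
The ball $B$ is orientation-preservingly diffeomorphic to the result of attaching 2-handles to $M\times\D^2$, with corners rounded, along the circles $\gamma_j\times\{w_j\}$, with framing one less than the product framing. The fiber $M$ corresponds to $M\times\{0\}$, and the $j$th thimble to the union of $\gamma_j\times[0,w_j]$ with the core of the $j$th handle. The link $\dd M\sse\dd B$ is isotopic to $T_f$, and has a Seifert surface diffeomorphic to $M$.
\end{thm}

\begin{thm}[{Gromov, Eliashberg, see \cite[Theorem 16.6]{CE}}]\label{thm:ball}
A Weinstein domain with boundary diffeomorphic to $\bS^3$ is deformation equivalent to the standard ball $\D^4\sse\C^2$.
\end{thm}

\subsection{The Phase of a Vanishing Cycle}

The following lemma is the only place where we use that $g$ is real.

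\begin{lemma}\label{lem:phase}
For small $\e>0$, there are a smooth nowhere vanishing $(1,0)$-form $\sigma$ on $M$ and parametrized representatives $\gamma_j$ of the vanishing cycles such that:
\begin{itemize}
\item[(i)] $\Re\sigma(\dot\gamma_j)>0$ if $c_j>0$, \ $\Re\sigma(\dot\gamma_j)<0$ if $c_j<0$, \ and $\sigma(\dot\gamma_j)=i$ if $c_j=0$;
\item[(ii)] two cycles are disjoint if their critical values have the same sign $(+$, $0$ or $-)$;
\item[(iii)] the cycles are pairwise transverse and have no triple points.
\end{itemize}
\end{lemma}

\begin{proof}
Near each saddle choose holomorphic coordinates $(u,v)$, real on $\R^2$, in which $g=uv$. Order them so that $J=\dd(u,v)/\dd(x,y)$ is positive at the saddle. In these coordinates the vector field $(g_y,-g_x)$ is $J\cdot(u,-v)$. Using real cut-off functions, choose $h:N\to\C$ which is real on $\R^2$, has $\Re h>0$, and equals $1/J$ on a small ball $U=\{|u|^2+|v|^2<\rho\}$ about each saddle. The field $H=h\cdot(g_y,-g_x)$ is tangent to the fibers, is real along $\R^2$, and vanishes only at the critical points. Let $\sigma$ be the $(1,0)$-form on the fibers with $\sigma(H)=1$. It is the Gelfand--Leray form divided by $h$, and on $U$ we have
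$$\sigma=du/u=-dv/v .$$

Away from the critical points, choose a connection for $g$ which is tangent to $\dd B$ and whose horizontal spaces in each $U$ are the lines $\C\cdot(\bar v,\bar u)$. Let $\Phi_\theta$ be the horizontal lift of the rotation $c\mapsto e^{i\theta}c$. It is defined near $g^{-1}(0)$, away from the saddles, and it is the identity on $g^{-1}(0)$. On $U$ it is
\begin{equation}\label{eq:flow}
\Phi_\theta(u,v)=\big(e^{i\kappa\theta}u,\ e^{i(1-\kappa)\theta}v\big),\qquad \kappa=\frac{|v|^2}{|u|^2+|v|^2}.
\end{equation}
Thus it preserves $U$, $|u|$ and $|v|$, and therefore also $\Re\sigma=d\log|u|=-d\log|v|$. So the continuous function $\Re\sigma(d\Phi_\theta(H))$ equals $1$ both on $g^{-1}(0)$ and on the balls $U$. The complement of these balls in $N$ is compact, and hence for small $\e$
\begin{equation}\label{eq:positive}
\Re\sigma\big(d\Phi_{\pm\pi/2}(H)\big)>0\quad\text{wherever }|g|=\e .
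\end{equation}

If $z_j$ is a saddle, $\gamma_j$ is the circle $|u|=|v|$ in $\{uv=i\e\}$. Parametrized by $\arg u$, it has $\sigma(\dot\gamma_j)=i$.

Let $z_j$ be a maximum. There are no saddles at positive levels, so by Morse theory the component of $\{g\ge\e\}\cap N\cap\R^2$ containing $z_j$ is a disk with no other critical point. This disk is a thimble over $[\e,c_j]$, and its boundary is a real oval $O_j$, which is an orbit of $H$. Since the disk avoids the other critical points, we may push the segment $[\e,c_j]$ into the upper half-plane, where there are no critical values. Joined to the quarter circle from $\e$ to $i\e$, it becomes homotopic to the straight segment. Hence $\gamma_j=\Phi_{\pi/2}(O_j)$ represents the vanishing cycle. We parametrize it by the flow of $H$ on $O_j$.

For a minimum, take in the same way the oval $O_j\sse\{g=-\e\}$ and $\gamma_j=\Phi_{-\pi/2}(O_j)$, but parametrize it by the flow of $-H$.

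Now (i) follows from \eqref{eq:positive}, and (ii) holds because distinct ovals are disjoint, as are the balls $U$. Both properties survive $C^1$-small perturbations of the cycles with $c_j\ne0$, and a generic such perturbation gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We identify $M\times\C$ with $T^*M$ by sending $(q,w)$ to the covector $p=\Im(w\sigma_q)$. Along the zero section the symplectic form becomes $\Im(dw\wedge\sigma)$, whose square is positive for the complex orientation. So the identification preserves orientations. A covector annihilates $\dot\gamma_j$ exactly when $w\sigma(\dot\gamma_j)$ is real. Thus, for the metric $|\sigma|^2$, one of the two unit conormal lifts of $\gamma_j$ is the graph $K_j\sse M\times\bS^1$ of
$$\nu_j:\gamma_j\to\bS^1,\qquad \nu_j=\overline{\sigma(\dot\gamma_j)}\,/\,|\sigma(\dot\gamma_j)| .$$
By Lemma \ref{lem:phase}(i), the map $\nu_j$ and the constant $w_j$ lie in the same one of the three disjoint convex sets
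\begin{equation}\label{eq:sectors}
\{\Re w>0\},\qquad \{-i\},\qquad \{\Re w<0\},
\end{equation}
according as $c_j>0$, $c_j=0$ or $c_j<0$. In particular, the $K_j$ are disjoint by (ii).

\medskip\noindent
{\bf Step 1: A Weinstein domain with the required skeleton.} Fix a collar of $\dd M$ that misses all the $\gamma_j$. Let $\psi:M\to[0,1]$ vanish outside it, and increase to $1$ across it as a function of the collar coordinate with positive derivative. For small $\delta>0$, put $X=\delta\nabla\psi$ and
$$\la=\la_{\mathrm{can}}-d\big(p(X)\big),\qquad W_0=\{|w|^2+\psi\le1\}\sse T^*M .$$
The Liouville field $Z$ of $\la$ is the fiberwise radial field plus the cotangent lift of $X$, so
$$Z\big(|w|^2+\psi\big)\ge|w|^2+\delta|\nabla\psi|^2 .$$
Hence $W_0$ is a Weinstein domain, which as a manifold is $M\times\D^2$ with its corners rounded. The form $\la$ vanishes on $M$, and $\La=\dd M$ is a Legendrian link in $\dd W_0$. The zeros of $Z$ lie in $M$, the rest of $M$ flows to $\La$, and every point outside $M$ flows to $\dd W_0\setminus\La$.

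Let $W$ be obtained by attaching Weinstein handles to $W_0$ along the Legendrian circles $K_j$. Since $Z$ is radial over $\gamma_j$, the stable disk $D_j$ of the $j$th handle is the union of its core with the conormal annulus $\{(q,r\nu_j(q)):q\in\gamma_j,\ 0\le r\le1\}$. The skeleton of $(W,\La)$ is therefore
$$\bL=M\cup D_1\cup\dots\cup D_\mu ,$$
and $\dd\bL=\La$. By Lemma \ref{lem:phase}(iii), each singular germ of $\bL$ is the zero section of $T^*\R^2$ together with half of the conormal bundle of one coordinate axis, or of each of the two. These are the arboreal singularities $A_2$ and $A_3$. So $\bL$ is closed and arboreal.

\medskip\noindent
{\bf Step 2: $W$ is the Milnor ball.} For $t\in[0,1]$, consider the graphs in $M\times\bS^1$ of the maps
$$\nu_j^t=\frac{(1-t)w_j+t\nu_j}{|(1-t)w_j+t\nu_j|}:\gamma_j\to\bS^1 .$$
Each map stays in its own set \eqref{eq:sectors}, and cycles assigned to the same set are disjoint. So the graphs form an isotopy of links, from $\bigcup_j\gamma_j\times\{w_j\}$ to $\bigcup_jK_j$. The direction of the factor $\bS^1$ is transverse to every graph, and so frames the link for all $t$. At $t=0$ this is the product framing. At $t=1$ it is the contact framing, because the fibers of the unit cotangent bundle are Legendrian.

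A Weinstein handle is attached with framing one less than the contact framing. By Theorem \ref{thm:kas} and isotopy extension, there is thus an orientation-preserving diffeomorphism $B\to W$ which is the identity on $M$. It takes the $j$th thimble to the union of the $j$th core with an annulus $\{(q,r\nu_j^{t(r)}(q))\}$, where $t(r)$ increases from $0$ to $1$. Deforming $t(r)$ to the constant $1$ moves the thimbles to the disks $D_j$, with their boundaries fixed and their interiors disjoint from each other and from $M$.

\medskip\noindent
{\bf Step 3: The pair is $(\C^2,\La_f)$.} By Step 2 and Theorem \ref{thm:ball}, we may identify $W$ with $\D^4$, carrying a Weinstein structure homotopic to the standard one. Then $M$, the disks $D_j$ and the link $\La\sse(\bS^3,\xi_\st)$ are smoothly isotopic to the Milnor fiber, the thimbles and $T_f$.\footnote{An orientation-preserving diffeomorphism of the 4-ball moves a 2-complex only by an isotopy. By Cerf's theorem \cite{Cerf} it may be taken to be the identity near the boundary, and conjugating by contractions then moves its support into a small ball that misses the complex.}

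Along $\La$, the covector $d\psi$, viewed as a vertical vector, is tangent to $\dd W$, and $\la$ takes the value $-d\psi(X)\neq0$ on it. So it gives the contact framing. Extend it to a generic 1-form on $M$. By the Poincar\'e--Hopf theorem, the graph of this form has intersection number $-\chi(M)$ with the zero section. Since $W$ is a ball, this is the linking number of the two boundaries, that is,
\begin{equation}\label{eq:tb}
\tb(\La)=-\chi(M).
\end{equation}
Bennequin's inequality \cite{Bennequin} says that $\tb+|\mathrm{rot}|\le-\chi(M)$ for every Legendrian representative of $T_f$. So $\La$ has maximal $\tb$, and it is the link $\La_f$. This proves Theorem \ref{thm:main}.\hfill$\Box$

\begin{remark}
The cycles can be chosen to intersect exactly as in the A'Campo--Gusein-Zade diagram of the divide $g^{-1}(0)\cap\R^2\cap B$, which is the configuration drawn in \cite{Casals}. By \eqref{eq:flow}, inside $U$ the arcs coming from maxima and from minima have $\arg u\equiv\pm\kappa\pi/2$ and $\arg v\equiv\pm(1-\kappa)\pi/2$ modulo $\pi$, respectively. So they are disjoint there, and each crosses the saddle cycle once. Outside the balls, the two cycles adjacent to an edge of the divide are $C^1$-close to that edge, in a local trivialization of $g$. Orient the edge by $H$. Since $\sigma=du/u=-dv/v$, the cycle of the maximum is on the left where the edge leaves a ball, and on the right where it enters one. Hence the perturbation in Lemma \ref{lem:phase} can be chosen to make them cross exactly once along that edge.\hfill$\Box$
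\end{remark}

\section{A Remark on the Legendrian Link}\label{sec:link}

The statement of Theorem \ref{thm:main} presupposes that $\La_f$ is well defined. For one branch this is a result of D.~LaFountain \cite{LaFountain}, and for torus links see \cite{DET}. We record that the cabling argument of J.~Etnyre and K.~Honda \cite{EH} covers any number of branches. The facts on convex tori that we use are in \cite{Honda}.

\begin{prop}
The link $T_f$ has a unique max-$\tb$ Legendrian representative, and its positive transverse push-off is transversely isotopic to $T_f$.
\end{prop}

\begin{proof}
By Newton--Puiseux expansion \cite[Appendix to Chapter I]{EN}, the link $T_f$ is built from the unknot in finitely many steps of the following kind: add the cable $C$ of a component $K$ that winds $p\ge1$ times along the longitude and $q$ times along the meridian, then keep or delete $K$. Here $q>0$ if $K$ is the initial unknot, and $q/p\ge p'q'$ if $K$ was added as a $(p',q')$-cable.

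Write $n(K)=2\,\mathrm{genus}(K)-1$, which is Bennequin's upper bound for $\tb(K)$. Schubert's formula reads $n(C)=pq-(q-p\,n(K))$. If $q>p(n(K)+1)$, it gives $n(C)+1<pq$. By induction, $q>p(n(K)+1)$ at every step.

Call a Legendrian link \emph{sharp} if each component $K$ has $\tb=n(K)$. We show that every link in the sequence has exactly one sharp representative. This is then the unique max-$\tb$ one, since the total $\tb$ is the sum over the components plus a topological constant. The unknot is the theorem of \cite{EF}. For the inductive step, put $n=n(K)$. Given a sharp link, a ruling curve of slope $q/p$ on the boundary of a standard neighborhood of $K$ has $\tb=pq-(q-pn)=n(C)$. This produces a sharp representative of the next link, determined up to Legendrian isotopy by the previous one. It remains to see that every sharp representative arises in this way.

Given one, let $V$ be the solid torus of the last cabling, so that $C\sse\dd V$. The twisting of $\xi_\st$ along $C$ relative to $\dd V$ is $-(q-pn)<0$. So $\dd V$ can be made convex while fixing $C$, and then $C$ meets the dividing set in $2(q-pn)$ points. By tightness, the dividing set consists of $2k$ parallel curves of some slope $a/b$ in lowest terms, with $b\ge1$. Every smaller slope is realized by a parallel convex torus in $V$. A Legendrian divide of slope $n+1$ would be a copy of $K$ with $\tb=n+1$, so $a\le b(n+1)-1$. Therefore
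$$q-pn\ \ge\ k(qb-pa)\ \ge\ b\big(q-p(n+1)\big)+p\ \ge\ q-pn .$$
Equality forces $k=b=1$ and $a=n$, and $C$ meets the dividing set minimally. By Giroux flexibility, we may take $C$ to be a ruling curve. A tight solid torus with two longitudinal dividing curves is a standard neighborhood of a Legendrian knot, here with $\tb=n$. If $K$ was kept, this knot can be taken to be $K$. Indeed, between $\dd V$ and a thin standard neighborhood of $K$ lies a minimally twisting $T^2\times I$ with two dividing curves of slope $n$ at each end, and this is an invariant neighborhood of $\dd V$. The induction is complete.

Finally, \eqref{eq:tb} and Bennequin's inequality give $\mathrm{rot}(\La_f)=0$, so the push-off has self-linking number $-\chi(M)$. The transverse link $T_f$ is the binding of an open book supporting $\xi_\st$ \cite{CNP}, so it has the same self-linking number. A fibered link supporting $\xi_\st$, with page $M$, has only one transverse representative of self-linking number $-\chi(M)$ \cite[Section 1.2]{EVHM}.
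\end{proof}

\begin{thebibliography}{99}

\bibitem{AC75} N.~A'Campo, \emph{Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}, Math. Ann. 213 (1975).

\bibitem{AC99} N.~A'Campo, \emph{Real deformations and complex topology of plane curve singularities}, Ann. Fac. Sci. Toulouse Math. 8 (1999).

\bibitem{AGV} V.~Arnold, S.~Gusein-Zade and A.~Varchenko, \emph{Singularities of Differentiable Maps II}, Birkh\"auser, 1988.

\bibitem{Bennequin} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem{BRW} J.~Breen, A.~Roy and L.~Wang, \emph{Regular Lagrangians in Lefschetz fibrations}, arXiv:2510.12170.

\bibitem{Casals} R.~Casals, \emph{Lagrangian skeleta and plane curve singularities}, arXiv:2009.06737 (numbering as in the version of September 2020).

\bibitem{CasalsWeaves} R.~Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155.

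\bibitem{CG} R.~Casals and H.~Gao, \emph{A Lagrangian filling for every cluster seed}, arXiv:2308.00043.

\bibitem{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact 3-manifolds}, Topology 45 (2006).

\bibitem{Cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{Chantraine} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and Back}, AMS Colloq. Publ. 59, 2012.

\bibitem{DET} J.~Dalton, J.~Etnyre and L.~Traynor, \emph{Legendrian torus and cable links}, arXiv:2107.12323.

\bibitem{EN} D.~Eisenbud and W.~Neumann, \emph{Three-Dimensional Link Theory and Invariants of Plane Curve Singularities}, Ann. of Math. Stud. 110, 1985.

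\bibitem{EliashbergRev} Y.~Eliashberg, \emph{Weinstein manifolds revisited}, Proc. Sympos. Pure Math. 99 (2018).

\bibitem{EF} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009).

\bibitem{EH} J.~Etnyre and K.~Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. 162 (2005).

\bibitem{EVHM} J.~Etnyre and J.~Van Horn-Morris, \emph{Fibered transverse links and the Bennequin bound}, Int. Math. Res. Not. (2011), arXiv:0803.0758.

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, AMS, 1999.

\bibitem{GZ} S.~Gusein-Zade, \emph{Intersection matrices for certain singularities of functions of two variables}, Funct. Anal. Appl. 8 (1974).

\bibitem{Honda} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem{Kas} A.~Kas, \emph{On the handlebody decomposition associated to a Lefschetz fibration}, Pacific J. Math. 89 (1980).

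\bibitem{LaFountain} D.~LaFountain, \emph{Studying uniform thickness I: Legendrian simple iterated torus knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Milnor} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Stud. 61, 1968.

\bibitem{Nadler} D.~Nadler, \emph{Arboreal singularities}, Geom. Topol. 21 (2017).

\bibitem{PCS} P.~Portilla Cuadrado and N.~Salter, \emph{Vanishing cycles, plane curve singularities, and framed mapping class groups}, arXiv:2004.01208.

\bibitem{Seidel} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000).

\bibitem{STW} V.~Shende, D.~Treumann and H.~Williams, \emph{On the combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

\bibitem{Starkston} L.~Starkston, \emph{Arboreal singularities in Weinstein skeleta}, Selecta Math. 24 (2018).

\end{thebibliography}

\end{document}
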